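\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\sH}{\mathsf H}
\newcommand{\sV}{\mathsf V}
\newcommand{\sD}{\mathsf D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\MC}{MC}
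\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Desc}{Desc}
\DeclareMathOperator{\AW}{AW}
\DeclareMathOperator{\res}{res}
\newcommand{\wTot}{\widetilde{\operatorname{Tot}}\,}

\begin{document}

\title[Descent up to isomorphism]{Descent up to isomorphism for Maurer--Cartan $\infty$-groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiorenza, Manetti and Martinengo proved that the descent groupoid of a semicosimplicial Lie algebra in characteristic zero is isomorphic, and not merely equivalent, to the Maurer--Cartan groupoid of its total $L_\infty$-algebra. We prove such an isomorphism in all simplicial dimensions for all semicosimplicial complete $L_\infty$-algebras, with no hypothesis on degrees or cohomology. In this generality only a weak equivalence was known. The totalization of the nerves is the product of the nerve of the total algebra and an explicit contractible simplicial module, and we determine when this module vanishes. The results also hold over any ring for $A_\infty$-algebras and partition $L_\infty$-algebras, and for $L_\infty$-algebras of nilpotency class $c$ whenever $c!$ is invertible. We show that this last condition is optimal.
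\end{abstract}

\maketitle

\section{Introduction}

We use shifted $L_\infty$-algebras: all brackets are symmetric of degree $1$, and Maurer--Cartan elements have degree $0$. A dg Lie algebra $\g$ corresponds to $L=\g[1]$, with $L^j=\g^{j+1}$. Algebras are uncurved and morphisms are strict.

Let $L_\bullet$ be a semicosimplicial complete $L_\infty$-algebra in characteristic zero. Homotopy transfer along Dupont's contraction makes its total complex an $L_\infty$-algebra $\wTot L_\bullet$. Let $\gamma$ be Getzler's nerve \cite{Ge}. The descent problem is to compare the Kan complex $\gamma(\wTot L_\bullet)$ with the homotopy limit $\Tot\gamma(L_\bullet)$. An $n$-simplex of the latter is a family of maps
\[
f_k\colon\Delta^n\times\Delta^k\longrightarrow\gamma(L_k),\qquad k\ge0,
\]
compatible with the cofaces.

\subsection{Known results}
Hinich \cite{Hi} proved descent up to equivalence for non-negatively graded dg Lie algebras. The main theorem of Fiorenza, Manetti and Martinengo \cite[Theorem 4.1]{FMM} refines this equivalence to an \emph{isomorphism} of groupoids for ordinary Lie algebras. The fundamental groupoid of $\gamma(\wTot\g_\bullet[1])$ is the groupoid of nonabelian $1$-cocycles, and Maurer--Cartan elements and cocycles form the same subset of $\g_1$. (They use Hinich's nerve, which has the same vertices and the same fundamental groupoid as $\gamma$ by \cite{Ge}.) Baranovsky and Chamn \cite[\S4.2]{BC} prove this as an isomorphism of $\infty$-groupoids, again for Lie algebras.

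The most general result is due to Bandiera \cite[Theorems 3.11 and 3.13]{Ba}: on all complete $L_\infty$-algebras, $\gamma$ commutes with totalization and homotopy limits up to \emph{weak equivalence}. He also identifies the vertices of the two sides. For non-negatively graded algebras both sides are nerves of groupoids, so we regard the isomorphism in that case as known. For dg Lie algebras without negative cohomology, Iacono, Lepri and Martinengo \cite[Theorem 2.14]{ILM} prove an equivalence of Deligne groupoids, extending \cite{FIM}. Weak equivalences for mapping spaces are proved in \cite{Be,CF} and, for partition $L_\infty$-algebras over any field, by Roca i Lucio \cite{Ro}.

To our knowledge, then, descent up to isomorphism has been available only in characteristic zero and in the absence of negative degrees. We remove both restrictions.

\subsection{New results}
The simplicial sets $\gamma(\wTot L_\bullet)$ and $\Tot\gamma(L_\bullet)$ are in general not isomorphic (Example~\ref{ex:noniso}). The reason is visible on the square $\Delta^1\times\Delta^1$. It has two triangles, whereas a morphism of descent data should carry a single $2$-cell. The following definition removes this redundancy in all dimensions.

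A nondegenerate simplex of $\Delta^n\times\Delta^k$ is a chain $v_0<\dots<v_q$ in the poset $[n]\times[k]$. Label a step $v_{i-1}<v_i$ by $\sH$ if only the first coordinate increases, by $\sV$ if only the second does, and by $\sD$ if both do. This gives a word of length $q$. Recall also that $\gamma(L)$ has a distinguished class of \emph{thin} simplices, those whose top-dimensional component is zero \cite{Ge}.

\begin{definition}\label{def:desc}
A nondegenerate simplex of $\Delta^n\times\Delta^k$ is an \emph{elbow} if its word contains two consecutive letters $\sV\sH$ with no $\sD$ anywhere before them. The \emph{descent complex}
\[
\Desc\gamma(L_\bullet)\subset\Tot\gamma(L_\bullet)
\]
consists of the families $(f_k)$ that send every elbow to a thin simplex.
\end{definition}

This definition uses only the nerves $\gamma(L_k)$, their cofaces and their thin simplices. Put
\begin{equation}\label{eq:K}
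K_n(L_\bullet)=\prod_{k\ge1}\ \prod_{\tau}L_k^{-\dim\tau},
\end{equation}
where $\tau$ runs over the elbows of $\Delta^n\times\Delta^k$ whose projection to $[k]$ is surjective.

\begin{maintheorem}\label{thm:A}
Let $L_\bullet$ be a semicosimplicial complete algebra, in arbitrary degrees, of one of the following kinds:
\begin{enumerate}
\item[(i)] $L_\infty$-algebras in characteristic zero;
\item[(ii)] $L_\infty$-algebras of nilpotency class at most $c$ over a commutative ring in which $c!$ is invertible;
\item[(iii)] $A_\infty$-algebras over any commutative ring;
\item[(iv)] partition $L_\infty$-algebras over any commutative ring.
\end{enumerate}
There is a natural simplicial map $\Phi\colon\Tot\gamma(L_\bullet)\to\gamma(\wTot L_\bullet)$, equal to the identity on vertices, with the following properties.
\begin{enumerate}
\item $\Phi$ restricts to an isomorphism of simplicial sets
\[
\Desc\gamma(L_\bullet)\ \cong\ \gamma(\wTot L_\bullet).
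\]
\item The modules \eqref{eq:K} form a contractible simplicial module, and $\Phi$ is the first component of a natural isomorphism of simplicial sets
\[
\Tot\gamma(L_\bullet)\ \cong\ \gamma(\wTot L_\bullet)\times K(L_\bullet).
\]
\item $\Phi$ itself is an isomorphism if and only if $L_k^j=0$ for all $k\ge1$ and $j<-k$. In that case $\Phi$ involves no change of coordinates: it is the restriction of cochains along the shuffle map.
\end{enumerate}
\end{maintheorem}

In case (i), $\gamma$ is Getzler's nerve and $\wTot$ is the algebra of \cite{FMM}. In the other cases they are defined in Sections~\ref{sec:setting} and~\ref{sec:models}. For dg Lie algebras, the condition in (3) says that $\g_k$ is concentrated in degrees $>-k$ for $k\ge1$, with no condition on $\g_0$. Parts (1) and (2) hold for every simplicially weighted limit, including mapping spaces and Bousfield--Kan homotopy limits (Theorem~\ref{thm:weighted}). The map $\Phi$ is a universal series in the operations. It depends on choices made once for each kind of algebra.

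Our second result determines the rings over which the original theorem of \cite{FMM} holds.

\begin{maintheorem}\label{thm:B}
\leavevmode
\begin{enumerate}
\item Let $\g_\bullet$ be a semicosimplicial Lie algebra of class at most $c$ over a commutative ring in which $c!$ is invertible. Then $\gamma(\wTot\g_\bullet[1])$ is naturally isomorphic to the nerve of the groupoid of nonabelian $1$-cocycles of $\exp\g_\bullet$. Maurer--Cartan elements and $1$-cocycles form the same subset of $\g_1$.
\item Consider semicosimplicial Lie algebras of class at most $p$ over a field of characteristic $p$. Their total complexes cannot be given $L_\infty$-structures, extending the total differential, such that morphisms of semicosimplicial Lie algebras induce strict morphisms and the projection to $\g_0[1]$ is strict.
\end{enumerate}
\end{maintheorem}

A ring in which $c!$ is not invertible has a quotient field of characteristic $p\le c$. So the hypothesis in (1) is optimal.

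\subsection{Method and credits}
We compare two quasi-free algebras attached to the prism $\Delta^n\times\Delta^k$, one generated by its simplices and one by its product cells. We show that, naturally in $n$ and $k$, the first is obtained from the second by freely adjoining the elbows and their differentials.

Several ingredients have known sources. Acyclic models for operations on cosimplicial objects go back to Hinich and Schechtman \cite{HS}; see also Fresse's homotopy Eilenberg--Zilber morphism \cite{Fr}. Corepresenting the nerve by quasi-free algebras, and filling horns by a change of generators, come from \cite{BFMT,RV}. Lemma~\ref{lem:split} is a variant of the formal Kuranishi theorem of \cite{Ge,Ba}. The matching in Section~\ref{sec:elbows} is, up to symmetry, the Eilenberg--Zilber vector field of Romero and Sergeraert \cite{RS}. The idea of requiring certain simplices of a prism to be thin appears in the work of Street and Verity on strict higher categories \cite{St,Ve}.

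\section{The setting}\label{sec:setting}

We treat cases (i)--(iv) together. Fix a subring $R\subset\Q$. Algebras over a commutative $R$-algebra $R'$, such as a field of positive characteristic, are regarded as algebras over $R$. The operations we construct are linear combinations of composites of the given ones, so they are automatically $R'$-multilinear.

Complexes are cohomologically graded and the Koszul sign rule applies. The differential of $\Hom(P,L)$ is $f\mapsto df-(-1)^{|f|}f\partial$. A \emph{finite complex} is a complex of free $R$-modules of finite total rank. We write $N(X)$ for the normalized chains of a simplicial set $X$, with $q$-simplices in degree $-q$. Sets of morphisms of algebras or of simplicial sets are denoted by $\Mor$.

\subsection{Complete algebras}
All operads are dg operads over $R$ with $\cO(0)=0$ and $\cO(1)=R$. We write $\cO^{\le c}$ for the quotient of $\cO$ by its components of arity $>c$.

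A \emph{complete graded $\cO$-algebra} is an algebra $L$ over the underlying graded operad, with a filtration $L=F^1\supset F^2\supset\cdots$. We require that $L=\varprojlim L/F^i$ in each degree and that operations add filtration degrees. A \emph{derivation} is a filtration-preserving operator $\delta$ of degree $1$ such that
\[
\delta\bigl(o(x_1,\dots,x_r)\bigr)=(do)(x_1,\dots,x_r)+\sum_i\pm\,o(x_1,\dots,\delta x_i,\dots,x_r),\qquad o\in\cO(r).
\]
A \emph{complete $\cO$-algebra} is a complete graded one with a derivation of square zero. Morphisms preserve filtrations. Limits are computed on the underlying filtered complexes. Every $\cO^{\le c}$-algebra is complete for its lower central filtration.

The free complete graded algebra on a graded module $P$ is
\[
\hO(P)=\prod_{r\ge1}\cO(r)\otimes_{S_r}P^{\otimes r},
\]
filtered by the \emph{weight} $r$. Morphisms out of $\hO(P)$, and derivations of $\hO(P)$, are freely determined by their restrictions to $P$.

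\subsection{The Maurer--Cartan equation}
Let $\cL$ be the operad of shifted $L_\infty$-algebras. It is freely generated by symmetric operations $\ell_r$ of degree $1$, for $r\ge2$. Its differential is $d\ell_r=-\sum(\ell_j\circ_1\ell_i)^\sigma$, summed over $i,j\ge2$ with $i+j=r+1$ and over the $(i,j-1)$-unshuffles $\sigma$. Consider an operad $\cO$ with the following two properties.
\begin{enumerate}
\item[(O1)] Each $\cO(r)$ is degreewise projective over $R[S_r]$.
\item[(O2)] $\cO$ is equipped with a morphism $\cL\to\cO$.
\end{enumerate}
By (O1), the norm map $\cO(r)_{S_r}\to\cO(r)^{S_r}$ is bijective. Let $\lambda_r$ be the preimage of $\ell_r$. For $x$ of degree $0$ put $\lambda(x)=\sum_{r\ge2}\lambda_r(x,\dots,x)$. Over $\Q$ this is $\sum_{r\geq 2}\ell_r(x,\dots,x)/r!$. Define
\[
\MC(L)=\{x\in L^0: dx+\lambda(x)=0\}.
\]

\begin{lemma}\label{lem:bianchi}
Let $\delta$ be a derivation of a complete graded $\cO$-algebra, and let $x$ have degree $0$. If $\delta x=-\lambda(x)$, then $\delta^2x=0$.
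\end{lemma}

\begin{proof}
It suffices to treat the universal case $\hO(Rx)=\prod_r\cO(r)_{S_r}$. Each factor is torsion-free by (O1), so we may compute over $\Q$. Writing $x^r$ for $r$ copies of $x$, we have
\[
\delta^2x=-\sum_{r\ge2}\frac{(d\ell_r)(x^r)}{r!}+\sum_{j\ge2}\frac{\ell_j(\delta x,x^{j-1})}{(j-1)!}.
\]
The first term equals $\sum_{i,j\ge2}\ell_j(\ell_i(x^i),x^{j-1})/(i!\,(j-1)!)$, and the second is its negative.
\end{proof}

\subsection{Cochains, nerve and totalization}
For a finite complex $P$, let $\cO_P=\End_{P^\vee}\otimes\cO$ be the aritywise tensor product of operads. Thus
\[
\cO_P(r)=\Hom\bigl(P,\cO(r)\otimes P^{\otimes r}\bigr).
\]
This operad acts on $\Hom(P,L)=P^\vee\otimes L$ for every $\cO$-algebra $L$. Let $\cZ_\cO$ be the suboperad of $\prod_n\cO_{N(\Delta^n)}$ formed by the families of maps
\[
N(\Delta^n)\to\cO(r)\otimes N(\Delta^n)^{\otimes r}
\]
that are natural in $[n]\in\mathbf\Delta$. Evaluation at $n=0$ is an operad morphism $\epsilon\colon\cZ_\cO\to\cO$. It is surjective, since $o\in\cO(r)$ is the image of $o\otimes\AW^{(r)}$, where $\AW^{(r)}$ is the iterated Alexander--Whitney diagonal.

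\begin{definition}
A \emph{cochain structure} on $\cO$ is an operad morphism $\rho\colon\cO\to\cZ_\cO$ with $\epsilon\rho=\id$. An \emph{admissible operad} is an operad with (O1), (O2) and a chosen cochain structure.
\end{definition}

Let $\cO$ be admissible and let $L$ be a complete $\cO$-algebra. Then $\Hom(N(\Delta^\bullet),L)$ is a simplicial complete $\cO$-algebra, filtered by the filtration of $L$. Hence
\[
C(Y;L)=\Hom(N(Y),L)=\varprojlim_{\Delta^k\to Y}\Hom(N(\Delta^k),L)
\]
is a complete $\cO$-algebra for every simplicial set $Y$. The \emph{nerve} of $L$ is
\[
\gamma_n(L)=\MC\bigl(C(\Delta^n;L)\bigr).
\]
A simplex of positive dimension is \emph{thin} if, as a cochain, it vanishes on the top simplex of $\Delta^n$. The functors $\MC$ and $C(\Delta^n;-)$ preserve limits. Therefore $\gamma$ preserves limits, and
\begin{equation}\label{eq:maps}
\Mor(Y,\gamma L)=\MC\bigl(C(Y;L)\bigr).
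\end{equation}
A map $Y\to\gamma L$ sends a simplex $\tau$ to a thin simplex exactly when the corresponding cochain vanishes on $\tau$.

For a semicosimplicial algebra $L_\bullet$, define
\[
\wTot L_\bullet=\int_kC(\Delta^k;L_k),
\]
the subalgebra of $\prod_kC(\Delta^k;L_k)$ of families compatible with the cofaces. Such a family is freely determined by its values on the top simplices. So the underlying complex is the total complex $\prod_kL_k[-k]$. The product agrees with the direct sum used in \cite{FMM} when the degrees are uniformly bounded below.

\section{Acyclic models and the four examples}\label{sec:models}

Let $\cC$ be $\mathbf\Delta$ or $\mathbf\Delta\times\mathbf\Delta$, and let $*$ be its terminal object. Call an object of $\cC$ \emph{marginal} if one of its coordinates is $[0]$. The \emph{standard functor} $P$ on $\cC$ is
\[
[n]\mapsto N(\Delta^n),\qquad\text{respectively}\qquad([n],[k])\mapsto N(\Delta^n)\otimes N(\Delta^k).
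\]
For a functor $G$ from $\cC$ to complexes, let $\Nat_0(P,G)$ be the complex of natural graded maps $P\to G$ that vanish at all marginal objects.

\begin{lemma}\label{lem:acyclic}
If $G(a)\to G(*)$ is a quasi-isomorphism for every object $a$, then $\Nat_0(P,G)$ is acyclic.
\end{lemma}

\begin{proof}
By the normalization theorem, the functor $[n]\mapsto N_i(\Delta^n)$ is a direct summand of the representable functor $R[\mathbf\Delta([i],-)]$. So it is projective in the abelian category of functors to $R$-modules. In the same way $N_i(\Delta^n)\otimes N_j(\Delta^k)$ is a projective functor on $\mathbf\Delta\times\mathbf\Delta$.

Let $P'\subset P$ be the subcomplex spanned by the vertices, respectively by the tensors in which one factor is a vertex. It is the subfunctor generated by the values of $P$ at marginal objects. The quotient $P/P'$ is a bounded above complex of projective functors, and it vanishes at $*$.

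The map $G(a)\to G(*)$ is surjective, since there is a morphism $*\to a$. So its kernel $\overline G(a)$ is acyclic. We have
\[
\Nat_0(P,G)=\Nat(P/P',G)=\Nat(P/P',\overline G).
\]
The complex of maps from a bounded above complex of projectives to an acyclic complex is acyclic.
\end{proof}

We verify the hypothesis of Lemma~\ref{lem:acyclic} by means of the next observation. It requires no boundedness of $\cO(r)$.

\begin{lemma}\label{lem:exact}
Let $\cO$ satisfy (O1), and let $V$ be a complex of projective $R[S_r]$-modules. Then the functors
\[
Q\mapsto\cO(r)\otimes_{S_r}Q^{\otimes r}\qquad\text{and}\qquad Q\mapsto\Hom_{S_r}\bigl(V,\cO(r)\otimes Q^{\otimes r}\bigr)
\]
preserve quasi-isomorphisms of finite complexes.
\end{lemma}

\begin{proof}
A quasi-isomorphism $f$ of finite complexes is a homotopy equivalence. So the cone of $f^{\otimes r}$ is a bounded exact complex of $R[S_r]$-modules. The functors $\cO(r)\otimes_{S_r}-$ and $\Hom_{S_r}(V,\cO(r)\otimes-)$, from $R[S_r]$-modules to complexes, are exact. They therefore take this cone to a finite exact sequence of complexes, whose total complex is acyclic.
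\end{proof}

\begin{proposition}\label{prop:exist}
Let $\mathcal F$ be a dg operad whose underlying graded operad is free on generators $V(r)$, $r\ge2$. Let $\cO=\mathcal F^{\le c}$, where $c\le\infty$. If $\cO$ satisfies (O1), then it has a cochain structure.
\end{proposition}

\begin{proof}
We define $\rho$ on $V(r)$ by induction on $r\le c$. On $V(r)$ write $d=d_1+d'$, where $d_1$ preserves $V(r)$ and $d'$ takes values in composites of generators of lower arity. As a graded summand of $\cO(r)$, the module $V(r)$ is degreewise projective over $R[S_r]$. Since $\epsilon$ is surjective, we can choose an equivariant map $\rho'\colon V(r)\to\cZ_\cO(r)$ of degree $0$ such that $\epsilon\rho'$ is the inclusion.

Extend $\rho'$ to the decomposable elements of arity $r$ by the map $\rho$ already constructed, and put $\omega=d\rho'-\rho'd$. Then $\epsilon\omega=0$ and $d\omega+\omega d=0$. By induction $\omega$ vanishes on decomposables. So $\omega|_{V(r)}$ is a cocycle in
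\[
\Hom_{S_r}\bigl((V(r),d_1),\ker\epsilon\bigr)\cong\Nat_0\Bigl(P,\Hom_{S_r}\bigl(V(r),\cO(r)\otimes P^{\otimes r}\bigr)\Bigr),
\]
where $P=N(\Delta^\bullet)$. This complex is acyclic by Lemmas~\ref{lem:acyclic} and~\ref{lem:exact}. Hence $\omega|_{V(r)}=d\eta-\eta d_1$ for an equivariant map $\eta\colon V(r)\to\ker\epsilon$ of degree $0$. Put $\rho=\rho'-\eta$ on $V(r)$. Then $\rho$ commutes with the differentials in arity $r$.

In arities $r>c$ we have $\cZ_\cO(r)=0$, so $\rho$ is defined on the quotient $\cO$.
\end{proof}

We can now describe the admissible operads behind Theorem~\ref{thm:A}.

\smallskip
\emph{Case (i).} Take $R=\Q$ and $\cO=\cL$. Dupont's contraction of the polynomial forms $\Omega_n$ onto $N(\Delta^n)^\vee$ is natural in $[n]$ and trivial for $n=0$ \cite{Ge}. The tree formula for the brackets transferred from $\Omega_n\otimes L$ has the form $\sum_Tm_T\otimes\ell_T$. Here $m_T$ is a natural operation on $N(\Delta^n)^\vee$ and $\ell_T\in\cL(r)$. This defines $\rho(\ell_r)\in\cZ_\cL(r)$. The transferred brackets satisfy the $L_\infty$ relations for every $L$, in particular for free $L$, so $\rho$ is a cochain structure.

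For this structure, integration of forms identifies Getzler's nerve and its thin simplices with ours; see \cite[\S2.1]{Ba} or \cite{RV}. The contraction of the Thom--Whitney algebra used in \cite{FMM} acts componentwise on $\prod_k\Omega_k\otimes L_k$. Hence so do the tree formulas, and our $\wTot$ is theirs, up to the sign conventions for shifts.

\smallskip
\emph{Case (ii).} Take $R=\Z[1/c!]$ and $\cO=\cL^{\le c}$. Its algebras are the $L_\infty$-algebras of \emph{class at most $c$}: every composite of brackets with more than $c$ inputs vanishes. Each $\cL(r)$ is $R$-free, with a basis of trees. For $r\le c$ it is therefore $R[S_r]$-projective, by averaging. Proposition~\ref{prop:exist} gives a cochain structure.

\smallskip
\emph{Case (iii).} Take $R=\Z$ and the operad $\cA$ of shifted $A_\infty$-algebras, with generators $m_r$. Each $\cA(r)$ is $\Z[S_r]$-free, and $\ell_r\mapsto\sum_{\sigma\in S_r}m_r^\sigma$ gives (O2). The cup product $\rho(m_r)=m_r\otimes\AW^{(r)}$ is a cochain structure. The resulting nerve is that of \cite{KW,MR}.

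\smallskip
\emph{Case (iv).} Take $R=\Z$ and the cobar construction $\cO=\Omega(\mathcal E^\vee)$, where $\mathcal E$ is the non-unital Barratt--Eccles chain operad. Its algebras are the partition $L_\infty$-algebras of \cite[\S1.1]{Ro}; over a field they model spectral partition Lie algebras \cite{BCN}. The generators are $\Z[S_r]$-free, hence so is each $\cO(r)$. The augmentation $\mathcal E\to\mathrm{Com}$ induces $\cL=\Omega(\mathrm{Com}^\vee)\to\cO$. Proposition~\ref{prop:exist} gives a cochain structure.

\section{Quasi-free algebras}

From now on $\cO$ is admissible. A \emph{quasi-free algebra} on a finite complex $(P,\partial)$ is $\hO(P)$ with a square-zero derivation $D$ such that $Dp\equiv\partial p \bmod F^2$ for $p\in P$. Its associated graded complex in weight $r$ is $\cO(r)\otimes_{S_r}P^{\otimes r}$. The \emph{linear part} of a morphism of quasi-free algebras is the induced map in weight $1$. A morphism of free complete graded algebras with bijective linear part is an isomorphism, because it is bijective on the associated graded.

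\subsection{Corepresentation}
An \emph{exponent} is a finite complex $P$ with an operad morphism $\rho_P\colon\cO\to\cO_P$. It makes $\Hom(P,L)$ a complete $\cO$-algebra, naturally in $L$. A morphism of exponents is a chain map $f\colon P\to Q$ with $(1\otimes f^{\otimes r})\rho_P(o)=\rho_Q(o)f$ for all $o\in\cO(r)$. We need two constructions.
\begin{itemize}
\item For a finite simplicial set $X$, the complex $N(X)$ is an exponent, with associated algebra $C(X;L)$. Indeed, the natural maps $\rho(o)$ extend uniquely from simplices to $X$, because $N$ preserves colimits.
\item If $P$ and $Q$ are exponents, so is $P\otimes Q$, by means of $(1\otimes\rho_Q)\rho_P$. The associated algebra is $\Hom(P,\Hom(Q,L))$.
\end{itemize}

\begin{lemma}\label{lem:corep}
For every exponent $P$ there is a quasi-free algebra $M(P)$ on $P$ such that restriction to $P$ is a bijection
\[
\Mor(M(P),L)\cong\MC(\Hom(P,L)).
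\]
If $f$ is a morphism of exponents, then $\hO(f)$ commutes with the differentials.
\end{lemma}

\begin{proof}
The inclusion $\iota\colon P\to\hO(P)$ is an element of degree $0$ in the complete graded algebra $\Hom(P,\hO(P))$. The map $\lambda(\iota)$ takes values in $F^2$. Let $D$ be the derivation of $\hO(P)$ with
\[
D\iota=\iota\partial-\lambda(\iota).
\]
This formula is natural in $P$. Since $\rho_P$ is a chain map, $\delta f=Df-(-1)^{|f|}f\partial$ is a derivation of $\Hom(P,\hO(P))$. It satisfies $\delta\iota=-\lambda(\iota)$ and $\delta^2f=D^2f$. Lemma~\ref{lem:bianchi} gives $D^2\iota=0$. The Leibniz rule then gives $D^2=0$.

Let $x\colon P\to L$ have degree $0$, and let $\hat x\colon\hO(P)\to L$ be its extension. Then $\hat x$ commutes with the differentials if and only if it does so on $P$. This condition reads $dx=x\partial-\lambda(x)$, which is the Maurer--Cartan equation in $\Hom(P,L)$.
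\end{proof}

\subsection{Splitting}

\begin{lemma}\label{lem:split}
Let $\varphi\colon B\to A$ be a morphism of quasi-free algebras on $P$ and $Q$, with linear part $u\colon P\to Q$. Let $E\subset Q$ be a graded submodule. Suppose that $u$ and $\partial|_E$ are injective and that
\[
Q=u(P)\oplus E\oplus\partial E.
\]
Then for every complete algebra $L$ the map
\[
\Mor(A,L)\longrightarrow\Mor(B,L)\times\Hom^0(E,L),\qquad f\longmapsto(f\varphi,\ f|_E),
\]
is a bijection.
\end{lemma}

\begin{proof}
Let $E'$ be a copy of $E$ with degrees raised by one. Define a morphism of graded algebras $\hO(P\oplus E\oplus E')\to A$ by $p\mapsto\varphi(p)$, $e\mapsto e$ and $e'\mapsto De$. Its linear part is bijective, so it is an isomorphism.

A morphism of graded algebras $f\colon A\to L$ is therefore freely determined by $f\varphi$, $f|_E$ and $fD|_E$. It commutes with the differentials on $\varphi(P)$ exactly when $f\varphi$ is a dg morphism. It does so on $E$ exactly when $fDe=dfe$ for all $e\in E$, and this condition determines $fD|_E$. It then does so on $DE$ as well, since $fD^2e=0=d^2fe$.
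\end{proof}

\begin{corollary}\label{cor:kan}
For $n\ge1$, the fillers of a horn $\Lambda^n_i\to\gamma(L)$ are in bijection with $L^{-n}$, by evaluation on the top simplex. In particular $\gamma(L)$ is a Kan complex, and every horn has a unique thin filler.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:split} to $M(N(\Lambda^n_i))\to M(N(\Delta^n))$, with $E$ spanned by the top simplex.
\end{proof}

\subsection{Comparison}
Let $Q$ be a functor from $\cC$ to finite complexes. A \emph{quasi-free diagram} on $Q$ is a quasi-free algebra on each $Q(a)$ such that the maps $\hO(Q(f))$, for $f$ a morphism of $\cC$, commute with the differentials.

\begin{proposition}\label{prop:compare}
Let $P$ be the standard functor on $\cC$. Let $Q$ be a functor to finite complexes such that every $Q(a)\to Q(*)$ is a quasi-isomorphism. Let $B$ and $A$ be quasi-free diagrams on $P$ and $Q$. Let $u\colon P\to Q$ be a natural chain map such that $\hO(u)$ commutes with the differentials at every marginal object.

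Then there is a natural morphism of dg algebras $\varphi\colon B\to A$ with linear part $u$ that equals $\hO(u)$ at every marginal object.
\end{proposition}

\begin{proof}
Put $H_r=\Nat_0(P,\cO(r)\otimes_{S_r}Q^{\otimes r})$. This complex is acyclic by Lemmas~\ref{lem:acyclic} and~\ref{lem:exact}. We construct $\varphi|_P=u+\varphi_2+\varphi_3+\cdots$ with $\varphi_r\in H_r$ of degree $0$.

Let $r\ge2$. Let $\psi$ be the morphism of graded algebras extending $u+\varphi_2+\dots+\varphi_{r-1}$, and put $\omega=D_A\psi-\psi D_B$. Assume that $\omega(P)\subset F^rA$. For $r=2$ this holds because $u$ is a chain map. The terms involving the differential of $\cO$ cancel in $\omega$, so
\[
\omega\bigl(o(p_1,\dots,p_s)\bigr)=\sum_i\pm\,o(\psi p_1,\dots,\omega p_i,\dots,\psi p_s).
\]
Hence $\omega(F^2B)\subset F^{r+1}A$.

Let $\omega_r$ be the weight $r$ component of $\omega|_P$. It is natural. It vanishes at marginal objects, because there $\psi=\hO(u)$. So $\omega_r\in H_r$. Restrict the identity $D_A\omega+\omega D_B=0$ to $P$ and reduce modulo $F^{r+1}A$. This gives $d\omega_r+\omega_r\partial=0$. By acyclicity there is $\varphi_r\in H_r$ of degree $0$ with
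\[
d\varphi_r-\varphi_r\partial=-\omega_r.
\]
Adding $\varphi_r$ to $\psi|_P$ changes $\psi|_{F^2B}$ only by terms in $F^{r+1}A$. It therefore changes $\omega|_P$ by $d\varphi_r-\varphi_r\partial$ modulo $F^{r+1}A$. So the new defect sends $P$ into $F^{r+1}A$, and the induction continues. By completeness the series converges to the required morphism.
\end{proof}

Taking $\cC=\mathbf\Delta$ and $u=\id$ shows that the simplicial set $\gamma(L)$ is independent of the cochain structure, up to natural isomorphism.

\section{Elbows}\label{sec:elbows}

Put
\[
P^{n,k}=N(\Delta^n)\otimes N(\Delta^k),\qquad Q^{n,k}=N(\Delta^n\times\Delta^k),
\]
and let $E^{n,k}\subset Q^{n,k}$ be the graded submodule spanned by the elbows. We use the shuffle map $\nabla\colon P\to Q$ and the Alexander--Whitney map $\AW\colon Q\to P$. On a simplex with vertices $v_i=(x_i,y_i)$, the latter is
\[
\AW(v_0,\dots,v_q)=\sum_{i=0}^q(x_0,\dots,x_i)\otimes(y_i,\dots,y_q).
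\]
Both are natural chain maps, and $\AW\circ\nabla=\id$ on normalized chains \cite{EM}. If $n=0$ or $k=0$, then $\nabla$ is the obvious identification.

\begin{lemma}\label{lem:elbow}
The modules $E^{n,k}$ form a subfunctor of the graded functor $Q$ on $\mathbf\Delta\times\mathbf\Delta$. The differential $\partial$ is injective on $E$, and
\[
Q=\nabla(P)\oplus E\oplus\partial E.
\]
\end{lemma}

\begin{proof}
A product of monotone maps either collapses an $\sH$-step or sends it to an $\sH$-step, and likewise for $\sV$-steps. So the image of an elbow is degenerate or is an elbow. This proves the first claim.

Consider the longest initial segment of a word that has the form $\sH^a\sV^{b}$. Looking at the next letter, we see that every nondegenerate simplex is of exactly one of three types:
\[
\text{\emph{critical}: }\sH^a\sV^b,\qquad
\text{\emph{diagonal}: }\sH^a\sV^b\,\sD\,w,\qquad
\text{\emph{elbow}: }\sH^a\sV^b\,\sV\sH\,w.
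\]
Here $a,b\ge0$ and the word $w$ are uniquely determined.

Let $\tau=(v_0,\dots,v_q)$ be an elbow with word $\sH^a\sV^b\sV\sH w$. Put $m=a+b+1$, so that step $m$ is $\sV$ and step $m+1$ is $\sH$. The face $d_m\tau$ is diagonal, with word $\sH^a\sV^b\sD w$. The map $\tau\mapsto d_m\tau$ is a bijection from elbows to diagonal simplices. Its inverse inserts the vertex $(x,y')$ into the first $\sD$-step $(x,y)<(x',y')$.

To a diagonal simplex $\sigma$ with initial vertex $(x_0,y_0)$ and word $\sH^a\sV^b\sD w$, assign
\[
\kappa(\sigma)=(x_0+y_0,\,-a,\,b)\in\Z^3,
\]
and order $\Z^3$ lexicographically. We claim that if $i\ne m$ and $d_i\tau$ is diagonal, then $\kappa(d_i\tau)>\kappa(d_m\tau)$. There are five cases.
\begin{itemize}
\item If $i=0$, the initial vertex increases, and so does the first entry of $\kappa$. In the remaining cases the initial vertex is unchanged.
\item If $0<i<m$ and $i\ne a$, two equal letters merge, and $d_i\tau$ is an elbow.
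\item If $i=a>0$, the word of $d_i\tau$ begins with $\sH^{a-1}\sD$. The second entry of $\kappa$ increases.
\item If $i=m+1$, then $d_i\tau$ is critical when $w$ is empty, and is an elbow when $w$ begins with $\sH$. Otherwise its word begins with $\sH^a\sV^{b+1}\sD$. Then the second entry of $\kappa$ is unchanged and the third increases.
\item If $i>m+1$, then $d_i\tau$ is an elbow.
\end{itemize}
This proves the claim.

Let $T\subset Q$ be the span of the critical simplices. By the claim, the map $\partial\colon E\to Q/(T\oplus E)$ has a triangular matrix with diagonal entries $\pm1$. So it is bijective. Therefore $\partial|_E$ is injective and $Q=T\oplus E\oplus\partial E$.

The $i$-th term of $\AW(v_0,\dots,v_q)$ is nonzero exactly when there is no $\sV$ among the steps $1,\dots,i$ and no $\sH$ among the steps $i+1,\dots,q$. For an elbow this never happens. So $\AW$ vanishes on $E$, and hence on $\partial E$. For a critical simplex it happens only for $i=a$, and $\AW$ maps the critical simplices bijectively onto the standard basis of $P$. Thus $\ker\AW=E\oplus\partial E$. Since $\AW\circ\nabla=\id$, we have $Q=\nabla(P)\oplus\ker\AW$.
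\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

We first treat a single prism.

\begin{proposition}\label{prop:prism}
There is a bijection
\[
(\Phi,\res)\colon\ \Mor(\Delta^n\times\Delta^k,\gamma L)\ \longrightarrow\ \gamma_n\bigl(C(\Delta^k;L)\bigr)\times\Hom^0(E^{n,k},L),
\]
natural in $[n],[k]\in\mathbf\Delta$ and in the complete algebra $L$. Here $\res$ restricts a cochain to the elbows. The map $\Phi$ is a series
\[
\Phi(x)=x\circ\nabla+(\text{terms of weight at least $2$ in the values of $x$})
\]
with coefficients independent of $L$. If $\sigma$ or $\tau$ is a vertex, then $\Phi(x)(\sigma\otimes\tau)=x(\sigma\times\tau)$.
\end{proposition}

\begin{proof}
Consider the quasi-free diagrams $B=M(P^{\bullet,\bullet})$ and $A=M(Q^{\bullet,\bullet})$ on $\mathbf\Delta\times\mathbf\Delta$. By Lemma~\ref{lem:corep} and \eqref{eq:maps},
\begin{align*}
\Mor(B^{n,k},L)&=\MC\bigl(C(\Delta^n;C(\Delta^k;L))\bigr)=\gamma_n\bigl(C(\Delta^k;L)\bigr),\\
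\Mor(A^{n,k},L)&=\MC\bigl(C(\Delta^n\times\Delta^k;L)\bigr)=\Mor(\Delta^n\times\Delta^k,\gamma L).
\end{align*}
Each map $Q^{n,k}\to Q^{0,0}$ is a quasi-isomorphism. If $n=0$ or $k=0$, then $\nabla$ is an isomorphism of exponents, because $\epsilon\rho=\id$. So Proposition~\ref{prop:compare} gives a natural morphism $\varphi\colon B\to A$ with linear part $\nabla$.

Let $\Phi$ be composition with $\varphi$. By Lemmas~\ref{lem:split} and~\ref{lem:elbow}, the map $(\Phi,\res)$ is bijective. It is natural because $\varphi$ and the inclusion $E\subset Q$ are natural. The last assertion holds for $n=0$ and for $k=0$ by the choice of $\varphi$. It follows in general by restricting to a vertex.
\end{proof}

Now let $J$ be a small category, $W$ a $J$-diagram of simplicial sets, and $L$ a $J$-diagram of complete $\cO$-algebras. Define
\[
\Map_J(W,\gamma L)_n=\int_{j\in J}\Mor(\Delta^n\times W_j,\gamma L_j),\qquad
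C_J(W;L)=\int_{j\in J}C(W_j;L_j).
\]
An \emph{elbow} of $\Delta^n\times W_j$ is the image of an elbow of $\Delta^n\times\Delta^k$ under $\id\times y$, for some simplex $y\colon\Delta^k\to W_j$. Let $\Desc_J(W,\gamma L)_n$ consist of the families of maps that send all elbows to thin simplices.

\begin{theorem}\label{thm:weighted}
For every admissible operad and all $J$, $W$ and $L$, there is a natural isomorphism of simplicial sets
\[
\Map_J(W,\gamma L)\ \cong\ \gamma\bigl(C_J(W;L)\bigr)\times K.
\]
Here $K$ is a contractible simplicial module with $K_0=0$, which depends only on $W$ and on the diagram of graded modules underlying $L$. The isomorphism identifies $\Desc_J(W,\gamma L)$ with $\gamma(C_J(W;L))\times\{0\}$.
\end{theorem}

\begin{proof}
Fix $n$, and apply Proposition~\ref{prop:prism} to each $L_j$. As $k$ and $j$ vary, we obtain an isomorphism of $J$-diagrams of simplicial sets. Take the set of natural transformations from $W$ to each side.

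The functors $Y\mapsto\Mor(\Delta^n\times Y,\gamma L_j)$ and $Y\mapsto\gamma_n(C(Y;L_j))$ take colimits to limits, and $\gamma_n$ preserves limits. We therefore get a bijection
\[
\Map_J(W,\gamma L)_n\cong\gamma_n\bigl(C_J(W;L)\bigr)\times K_n,\qquad
K_n=\int_{j\in J}\Mor\bigl(W_j,\Hom^0(E^{n,\bullet},L_j)\bigr).
\]
It is natural in $[n]$, $W$ and $L$. Its second component records the values of the cochains on all elbows. So this component vanishes exactly on $\Desc_J(W,\gamma L)_n$. Since $E^{0,k}=0$, we have $K_0=0$.

It remains to show that $K$ is contractible. For a nonempty subset $S\subset[n]$, let $E_S^k\subset E^{n,k}$ be spanned by the elbows whose projection to $[n]$ has image $S$. The decomposition $E^{n,k}=\bigoplus_SE^k_S$ is natural in $[k]$. Hence $K_n=\prod_SK_S$. Restriction to the face spanned by $S'\subset[n]$ is the projection onto the factors with $S\subset S'$.

A map $\partial\Delta^n\to K$ is thus an element of $\prod_{S\ne[n]}K_S$. It extends to $\Delta^n$ by taking the remaining component to be zero. So $K\to\Delta^0$ is a trivial Kan fibration.
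\end{proof}

Taking $J$ to be a point gives mapping spaces. Taking $W_j$ to be the nerve of $J/j$ gives Bousfield--Kan homotopy limits. Taking $J=\mathbf\Delta$ and $W_k=\Delta^k$ gives totalizations of cosimplicial objects.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Theorem~\ref{thm:weighted} to the operads of Section~\ref{sec:models}, with $J\subset\mathbf\Delta$ the subcategory of injective maps and $W_k=\Delta^k$. Then $\Map_J(W,\gamma L)=\Tot\gamma(L_\bullet)$ and $C_J(W;L)=\wTot L_\bullet$. By Lemma~\ref{lem:elbow}, and because degenerate simplices are thin, $\Desc_J(W,\gamma L)$ is the complex of Definition~\ref{def:desc}. The map $\Phi$ is the identity on vertices by the last assertion of Proposition~\ref{prop:prism}.

Injective maps preserve words. So every elbow of $\Delta^n\times\Delta^k$ is uniquely of the form $(\id\times\theta)\tau$, where $\theta\colon[k']\to[k]$ is injective and $\tau$ is an elbow that surjects onto $[k']$. An element of $K_n$ is therefore freely determined by its values on such $\tau$. This gives \eqref{eq:K}, and proves (1) and (2).

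Each $\gamma_n(\wTot L_\bullet)$ contains $0$. So by (2), $\Phi$ is an isomorphism if and only if $K=0$. An elbow that surjects onto $[k]$ has exactly $k$ steps of type $\sV$ or $\sD$, at least one step $\sV$, and at least one step $\sH$. Thus $k\ge1$ and its dimension is at least $k+1$. Conversely, for all $k,n\ge1$ the simplex of $\Delta^n\times\Delta^k$ with word $\sV^k\sH^n$ is such an elbow, of dimension $k+n$. Hence $K=0$ if and only if $L_k^j=0$ for all $k\ge1$ and $j<-k$.

Assume this condition. Both $\Phi(x)$ and $x\circ\nabla$ are determined by their values on the tensors $\sigma\otimes[k]$, where $\sigma$ is a face of $\Delta^n$ and $[k]$ is the top simplex of $\Delta^k$. If $\dim\sigma=0$ or $k=0$, these values agree by Proposition~\ref{prop:prism}. Otherwise both lie in $L_k^{-k-\dim\sigma}=0$. This proves (3).
\end{proof}

\begin{example}\label{ex:noniso}
Let $L_1$ be a nonzero module $U$ in degree $-2$, with zero operations, and let all other $L_k$ vanish. Then $\wTot L_\bullet$ is $U$ in degree $-1$. Its nerve is the nerve of the group $U$, in which distinct edges are never homotopic relative to their endpoints. On the other hand $K_0=0$ and $K_1=U$, so $\Tot\gamma(L_\bullet)$ has distinct homotopic edges. Thus no isomorphism $\Tot\gamma(L_\bullet)\cong\gamma(\wTot L_\bullet)$ exists.
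\end{example}

\section{Lie algebras and the proof of Theorem~\ref{thm:B}}

Let $c<\infty$, suppose that $1/c!\in R$, and fix any cochain structure on $\cL^{\le c}$. For $R=\Q$ this may be the one induced by Dupont's contraction.

A Lie algebra $\g$ of class at most $c$ gives an algebra $\g[1]$ in degree $-1$. We write its elements as $sa$ and use the convention $\ell_2(sa,sb)=-s[a,b]$. Let $\exp\g$ be Lazard's group \cite{La}, that is, the set $\g$ with the Baker--Campbell--Hausdorff product. In characteristic zero the next statement is known \cite{Ge,Ba,RV}.

\begin{proposition}\label{prop:bch}
A cochain $(x_{ij})_{i<j}$ on $\Delta^n$ with values in $\g$ belongs to $\gamma_n(\g[1])$ if and only if $e^{x_{ij}}e^{x_{jk}}=e^{x_{ik}}$ for all $i<j<k$. Thus $\gamma(\g[1])$ is the nerve of $\exp\g$.
\end{proposition}

\begin{proof}
For degree reasons, the cochain $dx+\lambda(x)$ is supported on $2$-simplices. So $x$ is Maurer--Cartan if and only if its restriction to every triangle is. By Corollary~\ref{cor:kan}, every horn $\Lambda^2_1$ has a unique filler. The condition on a triangle therefore has the form $x_{02}=\beta(x_{01},x_{12})$. The function $\beta$ is natural in $\g$, so it is given by an element of the free Lie algebra of class $c$ on two generators. For abelian $\g$ we have $\beta(x,y)=x+y$.

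Let $T$ be a non-unital associative algebra with $T^{c+1}=0$. Make $T[1]$ an algebra over $\cA^{\le c}\otimes R$ by $m_2(sa,sb)=-s(ab)$. It has two nerves. One is the nerve of its commutator Lie algebra. The other is defined by the cup product, and its equation on a triangle is
\[
-(z_{12}-z_{02}+z_{01})-z_{01}z_{12}=0,\qquad\text{that is,}\qquad 1+z_{02}=(1+z_{01})(1+z_{12}).
\]
Both nerves are corepresented by quasi-free diagrams of $\cA^{\le c}\otimes R$-algebras on $N(\Delta^\bullet)$. For the first, push the formula for the differential of $M(N(\Delta^\bullet))$ forward along $\cL^{\le c}\to\cA^{\le c}\otimes R$. The two diagrams agree at $[0]$. By Proposition~\ref{prop:compare} they are isomorphic, with linear part the identity.

On edges, the resulting isomorphism of nerves is a natural map $T\to T$. Hence it is a polynomial $f(t)=t+f_2t^2+\dots+f_ct^c$ over $R$. With $F=1+f$, compatibility with triangles gives
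\[
F(\beta(x,y))=F(x)F(y).
\]
Take $T$ to be the augmentation ideal of $R[x,y]/(x,y)^{c+1}$. Then $F(x+y)=F(x)F(y)$. Comparing the coefficients of $x^{i-1}y$ gives $if_i=f_{i-1}$, so $f_i=1/i!$.

Now take $T$ to be the free associative algebra on $x,y$ modulo words of length $>c$. We get $\beta(x,y)=\log(e^xe^y)$ in $T$. The free Lie algebra of class $c$ embeds in $T$ \cite{Re}, so $\beta$ is the Baker--Campbell--Hausdorff polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
The algebras $\g_k[1]$ satisfy the condition in Theorem~\ref{thm:A}(3). So $\gamma(\wTot\g_\bullet[1])$ is isomorphic, with no change of coordinates, to the totalization of the nerves of the groups $\exp\g_k$.

An $n$-simplex of this totalization is a compatible family of functors $[n]\times[k]\to\exp\g_k$. It is determined by the elements $m_i\in\g_1$ on the edges $\{i\}\times[1]$ and the elements $a_{ij}\in\g_0$ on the edges of $[n]\times[0]$. Writing $\partial_i$ for the cofaces, the relations are
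\[
e^{\partial_2m_i}e^{\partial_0m_i}=e^{\partial_1m_i},\qquad
e^{m_i}e^{\partial_0a_{ij}}=e^{\partial_1a_{ij}}e^{m_j},\qquad
e^{a_{ij}}e^{a_{jl}}=e^{a_{il}}.
\]
The first says that $m_i$ is a nonabelian $1$-cocycle. The other two say that the $a_{ij}$ form a composable string of isomorphisms between these cocycles. This is the nerve of the groupoid of cocycles. The case $n=0$ gives the equality of subsets of $\g_1$.
\end{proof}

Take $R=\Q$ with Dupont's structure, and apply this to $\g_\bullet\otimes\m_A$ for a local Artin algebra $A$. Passing to fundamental groupoids recovers \cite[Theorem 4.1]{FMM}, where the morphism $a_{01}$ is labelled by $-a_{01}$.

\begin{example}
Let $X$ be a smooth separated variety over a field $\Bbbk$ of characteristic $p$, with a finite affine cover $\mathcal U$. Let $(A,\m)$ be a local Artin $\Bbbk$-algebra with residue field $\Bbbk$ and $\m^p=0$. The \v Cech Lie algebra $\mathcal T_X(\mathcal U)\otimes\m$ has class at most $p-1$.

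For a commutative $\Bbbk$-algebra $B$ with product $\mu$, the truncated exponential and logarithm are inverse bijections between $\End_\Bbbk(B)\otimes\m$ and $1+\End_\Bbbk(B)\otimes\m$. The equation $\xi\mu=\mu(\xi\otimes1+1\otimes\xi)$ is equivalent to $e^\xi\mu=\mu(e^\xi\otimes e^\xi)$. So $\exp(\mathrm{Der}(B)\otimes\m)$ is the automorphism group of the trivial deformation of $B$ over $A$.

Deformations of smooth affine varieties are trivial. Theorem~\ref{thm:B}(1) therefore shows that the Maurer--Cartan elements of the \v Cech complex $\check C(\mathcal U,\mathcal T_X)\otimes\m$ are exactly the logarithms of the gluing data for deformations of $X$ over $A$. It also identifies the two groupoids.
\end{example}

The proof of the second part reduces to the classical fact that the Lie representation of $S_p$ is not projective in characteristic $p$.

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
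Suppose that such structures exist over a field $\Bbbk$ of characteristic $p$. Given a Lie algebra $\g$ of class at most $p$, take $\g_0=\g_1=\g$, with cofaces $0$ and $\id$, and take $\g_k=0$ for $k\ge2$. The shifted total complex consists of $\g[1]$ in degree $-1$ and a space $V$ in degree $0$. Its differential $\ell_1$ is an isomorphism between them. Identify $V$ with $\g$ so that $\ell_1(sa)=a$.

Brackets with all inputs in $V$ vanish for degree reasons. Brackets with exactly two inputs in $\g[1]$ take values in $\g[1]$. Since the projection to $\g[1]$ is strict, the only nonzero one is $\ell_2(sa,sb)=-s[a,b]$.

For $a\in\g$ define linear maps $\theta_a\colon\operatorname{Sym}V\to V$ and $\Theta_a\colon\operatorname{Sym}V\to\operatorname{Sym}V$ by
\[
\theta_a(v_1\cdots v_r)=\ell_{r+1}(sa,v_1,\dots,v_r),\qquad
\Theta_a(v_1\cdots v_r)=\sum_{I\subset\{1,\dots,r\}}\theta_a(v_I)\,v_{I^c}.
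\]
Here $r\ge0$ and $v_I=\prod_{i\in I}v_i$. The $L_\infty$ relation on the inputs $(sa,sb,v_1,\dots,v_r)$ reads
\[
\theta_b\Theta_a-\theta_a\Theta_b=\theta_{[a,b]}.
\]
In $\Theta_b\Theta_a-\Theta_a\Theta_b$, the terms in which $\theta_a$ and $\theta_b$ act on disjoint sets of the $v_i$ cancel. The remaining terms give $\Theta_b\Theta_a-\Theta_a\Theta_b=\Theta_{[a,b]}$. So $a\mapsto-\Theta_a$ makes $\operatorname{Sym}V$ a module over the enveloping algebra $U\g$, with $a\cdot1=-a$. The map
\[
\pi\colon U\g\to\g,\qquad\pi(u)=-\operatorname{pr}_V(u\cdot1),
\]
is linear, natural in $\g$, and equal to the identity on $\g$.

Let $\g$ be the free Lie algebra of class $p$ on $x_1,\dots,x_p$, and let $\mathrm{Lie}(p)$ be its multilinear part of degree $p$. This space has dimension $(p-1)!$. It embeds in the span $\Bbbk[S_p]$ of the multilinear words in the free associative algebra \cite{Re}.

By naturality, $\pi(x_{\sigma(1)}\cdots x_{\sigma(p)})$ is killed by each substitution $x_i\mapsto0$. So each of its multihomogeneous components involves all $p$ variables, and it lies in $\mathrm{Lie}(p)$. Thus $\pi$ induces an $S_p$-equivariant retraction $\Bbbk[S_p]\to\mathrm{Lie}(p)$, and $\mathrm{Lie}(p)$ is projective.

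The group algebra of a cyclic subgroup of order $p$ is local, so $\mathrm{Lie}(p)$ is free over it. Hence $p$ divides $(p-1)!$, a contradiction.
\end{proof}

\end{document}
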